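# Ramsey's theorem for pairs does not imply the tree pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a model of $\mathsf{RCA}_0+\mathsf{RT}^2_2$ in which the pigeonhole principle for trees, $\mathsf{TT}^1$, fails. This settles a problem stated by Chong, Wang and Yang. The pigeonhole principle for the rationals and the order-dimension principle $\mathsf{DB}^+_{\mathsf p}$ of Marcone and Volpi fail in the same model.

## 1. Introduction

$\mathsf{RT}^2_2$ is Ramsey's theorem for pairs and two colours. We compare it, over $\mathsf{RCA}_0$, with three principles.

* $\mathsf{TT}^1$ [5]: every finite colouring of $2^{<\mathbb N}$ has a monochromatic subset isomorphic to $2^{<\mathbb N}$ under the prefix order.
* $(\eta)^1_{<\infty}$ [8]: every finite colouring of $\mathbb Q$ has an infinite, densely ordered, monochromatic subset.
* $\mathsf{LS}^*$ [12]: given finitely many linear orders $L_j$ with subsets $P_j<Q_j$, there is a sequence of initial segments $C_j$ of $L_j$ with $P_j\subseteq C_j$ and $C_j\cap Q_j=\emptyset$.

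Marcone and Volpi [12, §5] prove that $\mathsf{LS}^*$ is equivalent to $\mathsf{DB}^+_{\mathsf p}$, a strong form of the theorem that adding a point to a poset raises its dimension by at most one. All three principles follow from $\mathsf I\Sigma^0_2$, so they can fail only in nonstandard models.

**Previous results.** Both $\mathsf{RT}^2_2$ and $\mathsf{TT}^1$ imply $\mathsf B\Sigma^0_2$. Neither implies $\mathsf I\Sigma^0_2$, by Chong–Slaman–Yang [3] and Chong–Li–Wang–Yang [2] respectively.

Corduan, Groszek and Mileti [6] showed that $\mathsf B\Sigma^0_2$ does not imply $\mathsf{TT}^1$. Frittaion and Patey [8] showed the same for $(\eta)^1_{<\infty}$, and Marcone and Volpi [12] for $\mathsf{LS}^*$. These proofs use models in which every set is computable from one fixed set. The nearest separations involving Ramsey-type hypotheses are that $\mathsf{RT}^2_2$ does not imply the tree theorem for *pairs* (Patey [14]), and that $\mathsf{ADS}$ does not imply bounded Ramsey's theorem (Le Houérou and Patey [10]).

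Chong, Wang and Yang [4, §1] state as open whether $\mathsf{RT}^2_2$ implies $\mathsf{TT}^1$, and show that no $\Pi^0_3$ consequence distinguishes the two. In 2026 both were shown to be $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$: $\mathsf{TT}^1$ by Patey [15], and $\mathsf{RT}^2_2$ by Hwang, as reported in [15]. So no $\Pi^1_1$ consequence distinguishes them either.

**Main Theorem.** *There is a countable model of $\mathsf{RCA}_0+\mathsf{RT}^2_2$ in which $\mathsf{TT}^1$, $(\eta)^1_{<\infty}$ and $\mathsf{LS}^*$ all fail.*

The computable sets satisfy $\mathsf{TT}^1$ but not $\mathsf{RT}^2_2$, so these two principles are incomparable. Since $\mathsf{LS}^*$ also follows from weak König's lemma [12], $\mathsf{RT}^2_2$ does not even prove the disjunction $\mathsf{WKL}\vee\mathsf I\Sigma^0_2$. Our model fails $\mathsf{WKL}$, and we do not decide whether $\mathsf{WKL}_0+\mathsf{RT}^2_2$ proves $\mathsf{TT}^1$.

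**Method.** We start from the idea behind the lower bound in [12], which has antecedents in [6, 10, 17]. One builds a single instance with nonstandardly many coordinates and defeats each candidate solution on a coordinate that eventually settles. In those papers the candidates are computable from a fixed set. Ours may use homogeneous sets.

We therefore arrange time as a finite tree of nested intervals. At the start of each interval a *label* is announced, which fixes some coordinates of the instance throughout that interval. Sets in the model may depend on past labels but not on future ones. We show that Ramsey's theorem can be satisfied by such sets while leaving enough choice of labels to defeat any perfect tree. A Borsuk–Ulam theorem supplies that choice.

The use of cuts and groupings follows [9, 16]. Taking the common refinement of few possible partitions is an idea from Liu [11].

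Sections 2–4 are finite combinatorics in the standard integers. Sections 5 and 6 build and analyse the model.

## 2. Robust sets of labels

Write $[s]=\{1,\dots,s\}$. Fix $d\ge1$, put $m=(d+1)2^d$, and let $\mathcal J$ be the set of $d$-element subsets of $[m]$. For $t\ge 1$ define the increasing functions
$$K(t)=2^{2^{m+t}},\qquad R(t)=K(t)\,2^{mt^2K(t)},\qquad F(t)=t+R(t)+2^{t^2}t^{1+K(t)^t}.$$

We use one topological theorem, due to Özaydin [13] and Volovikov [18].

> Let $G=(\mathbb Z_2)^k$, and let $U$ be a real representation of $G$ of dimension $r$ with no nonzero fixed vector. Every continuous equivariant map from the $(r+1)$-fold join $G*\dots*G$ to $U$ has a zero.

The following consequence is in the spirit of Alon [1] and Farah–Solecki [7].

**Lemma 1.** *Let $G=(\mathbb Z_2)^k$, let $\Gamma$ be a nonempty finite set, and colour $G^\Gamma$ with $q$ colours. There are a map $u:G\to G^\Gamma$ with monochromatic image and a set $E\subseteq\Gamma$ with $|E|\le q|G|$ such that*
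$$u(g)(\gamma)=u(0)(\gamma)+g\qquad(g\in G,\ \gamma\notin E).$$

*Proof.* We may assume $G\neq0$. Put $r=q(|G|-1)$. A point $\varphi=\sum_{i\le r}t_ig_i$ of the join defines a step function $[0,1]\to G$, with values $g_0,\dots,g_r$ on consecutive intervals of lengths $t_0,\dots,t_r$.

Divide $[0,1]$ into equal cells indexed by $\Gamma$. Evaluating the step function at an independent uniform point of each cell gives a random element of $G^\Gamma$. Let $p_c(\varphi)$ be the probability that it has colour $c$. This is continuous in $\varphi$. The map
$$\varphi\mapsto\Big(p_c(\varphi+g)-\frac1{|G|}\sum_{g'}p_c(\varphi+g')\Big)_{c,g}$$
is equivariant into $U=\{(y_{c,g}):\sum_g y_{c,g}=0\text{ for all }c\}$, so it has a zero $\varphi$.

Choose $c$ with $p_c(\varphi)>0$. Then $p_c(\varphi+g)>0$ for all $g$. Let $u(g)$ be an outcome of colour $c$ that has positive probability for $\varphi+g$. Let $E$ be the set of cells whose interior contains one of the $r$ cut points of $\varphi$. ∎

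A *scale* is a sequence of positive integers $\theta_0\le\dots\le\theta_m$. A *label* for it is a family $h=(h_J)_{J\in\mathcal J}$ of functions $h_J:\{0,1\}^{\theta_{\max J}}\to\mathbb Z_2$.

A *tree* is a nonempty set of binary strings closed under prefixes. A finite tree $S$ is *$J$-rich* if

* every node of length less than $\theta_{\max J}$ has a proper extension in $S$, and
* for each $j\in J$, every node of length $\theta_{j-1}$ has more than $R(\theta_{j-1})$ extensions in $S$ of length $\theta_j$.

A *test* on a set $V$ of labels is a sequence of maps $D_0,\dots,D_m$ on $V$ such that $D_j$ takes at most $2^{\theta_j^2}$ values.

**Definition.** $V$ is *$0$-robust* if it is nonempty and, for every $J$ and every $J$-rich $S$, some $\tau\in S$ of length $\theta_{\max J}$ satisfies $\{h_J(\tau):h\in V\}=\mathbb Z_2$.

$V$ is *$(n+1)$-robust* if for every test there is an $n$-robust $V'\subseteq V$ on which $D_0$ is constant and each $D_j$ with $j\ge1$ takes at most $K(\theta_{j-1})$ values.

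Supersets of $n$-robust sets are $n$-robust. Hence $(n+1)$-robust sets are $n$-robust.

**Lemma 2.** *For every scale, the set of all labels is $d$-robust.*

*Proof.* Let $J(n)$ be the $n$th smallest element of $J$, with $J(0)=0$. For $n\le d$, let $P_n$ be the set of families $\alpha=(\alpha_J)_{J\in\mathcal J}$ with $\alpha_J:\{0,1\}^{\theta_{J(n)}}\to\mathbb Z_2$. Thus $P_d$ is the set of all labels.

Call $\iota:P_n\to P_d$ *faithful* if for every $J$, every $J$-rich $S$ and every $\sigma\in S$ of length $\theta_{J(n)}$, there are $\tau\in S$ of length $\theta_{\max J}$ and $\varepsilon\in\mathbb Z_2$ such that
$$\iota(\alpha)_J(\tau)=\alpha_J(\sigma)+\varepsilon\quad\text{for all }\alpha\in P_n.$$
The identity on $P_d$ is faithful. So it suffices to show, by induction on $n$, that the image of a faithful map on $P_n$ is $n$-robust. For $n=0$ this holds because a $J$-rich tree has a node $\sigma$ of length $\theta_0$, and $\alpha_J(\sigma)$ takes both values.

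Let $n\ge1$, let $\iota$ be faithful on $P_n$, and pull a given test back to $P_n$. For $j\in[m]$ put
$$\mathcal J_j=\{J:J(n)=j\},\qquad G_j=\mathbb Z_2^{\mathcal J_j\times\{0,1\}^{\theta_{j-1}}},\qquad \Gamma_j=\{0,1\}^{\theta_j-\theta_{j-1}},\qquad A_j=G_j^{\Gamma_j}.$$
Identify $P_n$ with $A_1\times\dots\times A_m$ by $a_j(\gamma)(J,\sigma)=\alpha_J(\sigma\gamma)$. Both $A_1\times\dots\times A_{j-1}$ and $G_1\times\dots\times G_j$ have at most $K(\theta_{j-1})$ elements.

We choose $u_j:G_j\to A_j$ for $j=m,\dots,1$ so that the following holds for every $j$ with $0\le j\le m$.

$(*_j)$ For $i\le j$, the value $D_i(a_1,\dots,a_j,u_{j+1}(g_{j+1}),\dots,u_m(g_m))$ does not depend on $g_{j+1},\dots,g_m$.

The statement $(*_m)$ is vacuous. Given $(*_j)$ with $j\geq 1$, colour $a_j\in A_j$ by the function
$$(a_1,\dots,a_{j-1})\mapsto\big(D_i(a_1,\dots,a_j,u_{j+1}(0),\dots,u_m(0))\big)_{i<j}.$$
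With $\theta=\theta_{j-1}$, there are at most $2^{m\theta^2K(\theta)}$ colours. Lemma 1 gives $u_j$, with an exceptional set $E_j$ of size at most $R(\theta_{j-1})$. Then $(*_{j-1})$ holds.

On the image of $u=(u_1,\dots,u_m)$, the map $D_j$ depends only on $g_1,\dots,g_j$, by $(*_j)$. So $D_0$ is constant there, and each other $D_j$ takes at most $K(\theta_{j-1})$ values.

For $\beta\in P_{n-1}$ define $g_j(J,\sigma)=\beta_J(\sigma{\restriction}\theta_{J(n-1)})$, and put $\iota'(\beta)=\iota(u(g_1,\dots,g_m))$. By the induction hypothesis, it remains to check that $\iota'$ is faithful.

Let $S$ be $J$-rich, let $j=J(n)$, and let $\sigma\in S$ have length $\theta_{J(n-1)}$. Extend $\sigma$ to $\sigma'\in S$ of length $\theta_{j-1}$. By richness there is $\gamma\notin E_j$ with $\sigma'\gamma\in S$. The $J$-component of $u(g_1,\dots,g_m)$ takes at $\sigma'\gamma$ the value
$$\beta_J(\sigma)+u_j(0)(\gamma)(J,\sigma').$$
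The second term does not depend on $\beta$. Now apply the faithfulness of $\iota$ at $\sigma'\gamma$. ∎

## 3. The tree of time intervals

Order $m$-tuples of integers lexicographically. For $y\ne x$, let $\Delta(y,x)\in[m]$ be the first coordinate at which they differ.

A finite set $W$ of tuples is *$(a,0)$-dense* if $|W|>a$ and, for some $x\in W$, the set $\{\Delta(y,x):y\in W,\ y<x\}$ has at least $d+1$ elements. It is *$(a,n+1)$-dense* if, for every $a$-colouring of its points and every $2$-colouring of its pairs, both are constant on some $(a,n)$-dense subset. Again $(a,n+1)$-dense sets are $(a,n)$-dense.

**Lemma 3.** *For every $a\ge1$ there is $s$ such that $[s]^m$ is $(a,d)$-dense.*

*Proof.* For $L\subseteq[m]$, an *$(L,s)$-grid* is a nonempty set of $m$-tuples whose tree of initial segments branches exactly $s$ ways at each coordinate in $L$ and does not branch elsewhere. We find $s_n$, for $n\le d$, such that every $(L,s_n)$-grid with $|L|=(d+1)2^n$ is $(a,n)$-dense. For $n=0$ take $s_0=a+1$, with $x$ the last element.

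For the step, identify a coloured $(L,s)$-grid with $[s]^l$, where $l=(d+1)2^{n+1}$. List the nonempty sequences over $[s_n]$ of length at most $l$ in depth-first order, each sequence before its extensions. Assign to them increasing values $z(\cdot)$ from a set $H\subseteq[s]$. The map
$$x\mapsto(z(x{\restriction}1),\dots,z(x{\restriction}l))$$
embeds $[s_n]^l$ in $[s]^l$, preserving the order and $\Delta$.

Each image tuple is increasing, so it is determined by its set of entries. If $y<x$ and $\Delta(y,x)=j$, the entries of the two images occur in a fixed order: the $j-1$ common ones, then the rest for $y$, then the rest for $x$. So the image pair is determined by $j$ and a subset of $H$ of size $2l-j+1$.

If $s$ is large, the finite Ramsey theorem lets us choose $H$ so that, on the image, the point colour is constant and the pair colour depends only on $j$. Keep $l/2$ coordinates $j$ with the same colour, and fix the other coordinates of $x$. This gives a homogeneous $(L',s_n)$-grid with $|L'|=l/2$. ∎

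We now define a finite tree of *nodes*. Each node $v$ has a height and an interval $[a_v,b_v)$. Given the height and $a_v\ge2$, the construction is recursive.

If $v$ has height $0$, it is a leaf and $b_v=a_v+1$.

Otherwise take the least $s$ such that $[s]^m$ is $(a_v,d)$-dense, and put
$$w_v=s^m,\qquad o_v=a_v^{\,w_v^2}.$$
The children of $v$ have height one less and are indexed by $[s]^m$. We identify them with their indices and build them in increasing order. For the first child put $t_x=o_v$. For each later child put $t_x=b_y$, where $y$ is its predecessor. In both cases put $a_x=F(t_x)$ and construct $x$ recursively. Finally, $b_v$ is $b_x$ for the last child $x$.

The *scale of a child $x$* is given by $\theta_j(x)=t_{x'}$, where $x'$ is the first child that agrees with $x$ in its first $j$ coordinates. Thus $\theta_0(x)=o_v$ and $\theta_m(x)=t_x$. For siblings $y<x$ with $\Delta(y,x)=j$,
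$$\theta_{j-1}(x)\le t_y<a_y<b_y\le\theta_j(x).\tag{1}$$

A label for the scale of $x$ is a table of at most $2^{m+t_x}$ bits. Reserve exactly enough positions for this table, starting at $t_x$. This *field* ends before $a_x$.

A *history* is a binary string that is $0$ outside the fields. If $\zeta$ is a history of length $t_x$, then $\zeta*h$ is its unique extension to a history of length $a_x$ that writes the label $h$ at $x$.

## 4. Ramsey's theorem for blocks

A *block at $v$* is a pair $B=(T,M)$ as follows.

* $T$ is a nonempty set of histories of length $b_v$, called *exits*. They have a common prefix of length $a_v$, called the *stem*.
* $M$ is a set of prefixes of exits, called *marks*, with lengths in $[a_v,b_v)$.

Write $(T',M')\le(T,M)$ if $T'\subseteq T$ and $M'\subseteq M$. Let $T{\restriction}t$ be the set of length-$t$ prefixes of exits. A mark is *in* a node $x$ if its length lies in $[a_x,b_x)$.

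For $u$ equal to $v$ or a descendant of $v$, and $\eta\in T{\restriction}a_u$, let $B[u,\eta]$ be the following block at $u$. Its exits are the members of $T{\restriction}b_u$ extending $\eta$, and its marks are the marks in $u$ extending $\eta$.

For a child $x$ of $v$ and $\zeta\in T{\restriction}t_x$, the *fan* at $(x,\zeta)$ is the set of labels $\{h:\zeta*h\in T{\restriction}a_x\}$.

**Definition.** A block at a leaf is *$(\rho,n)$-good* if $\rho=0$ and its stem is a mark. A block $B$ at any other node $v$ is *$(\rho,n)$-good* if there is a set $W$ of children, its *support*, such that every mark is in a member of $W$ and one of the following holds.

* *Thin:* $W=\{x\}$, and every $B[x,\eta]$ is $(\rho,n)$-good.
* *Wide:* $\rho\ge1$ and $W$ is $(a_v,n)$-dense. For each $x\in W$, every fan at $x$ is $n$-robust and every $B[x,\eta]$ is $(\rho-1,n)$-good.

By induction on height, every exit of a good block extends a mark, and goodness persists when $n$ decreases. We use two operations.

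*Lifting.* Let $x$ be a child, and let $C\le B[x,\eta]$ be $(\rho,n)$-good. Choosing one extension in $T$ for each exit of $C$ gives a thin $(\rho,n)$-good block $B'\le B$ with the same marks as $C$. Repeated lifting shows that every good block has a $(0,n)$-good sub-block with a single mark.

*Replacement.* To replace $B[x,\eta]$ by $C\le B[x,\eta]$, delete the exits above $\eta$ that extend no exit of $C$, and the marks of $B[x,\eta]$ that are not marks of $C$. Then delete all marks that no longer lie below an exit. Every other block $B[y,\eta']$ at a child, and every fan at a child, is unchanged or disappears entirely. We shrink a fan to a nonempty subset in the same way.

The next two lemmas are proved together.

**Lemma 4.** *Let $v$ have height $\nu$, and let $B$ be $(\rho,n+2^\nu)$-good at $v$. Let $c$ colour the pairs $(\sigma,\lambda)$, where $\sigma$ is a mark below the exit $\lambda$, with at most $a_v$ colours. Then $c$ is constant on the pairs of some $(\rho,n)$-good $B'\le B$.*

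**Lemma 5.** *Let $v$ have height $\nu\ge1$, and let $B$ be wide and $(\rho,n+2^{\nu-1})$-good at $v$, with support $W$. Let $\kappa$ colour the exits with at most $o_v$ colours. For each exit $\lambda$, let $\sim_\lambda$ be an equivalence relation on $[0,b_v)$ with at most $o_v$ classes. Then there is a wide $(\rho,n)$-good $B'\le B$ with support $W$ such that:*

1. *$\kappa$ is constant on the exits of $B'$;*
2. *for each exit $\lambda$ of $B'$ and each $x\in W$, the marks of $B'$ in $x$ below $\lambda$ have $\sim_\lambda$-equivalent lengths.*

Lemma 4 is trivial at height $0$, where there is one exit and one mark.

*Proof of Lemma 5 at height $\nu$, given Lemma 4 at height $\nu-1$.* We process all children of $v$ from last to first. Put $t=b_v$ initially, and $t=t_x$ after processing $x$. The set $T{\restriction}t$ and the marks of length less than $t$ will be as in the original block. The processed members of $W$ will have $n$-robust fans and $(\rho-1,n)$-good blocks, and will satisfy conclusion 2.

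After $e$ children have been processed, each $\zeta\in T{\restriction}t$ will carry a colour $\kappa(\zeta)$ and an equivalence relation $\sim_\zeta$ on $[0,t)$ such that:

* (a) for every surviving exit $\lambda\succeq\zeta$, we have $\kappa(\lambda)=\kappa(\zeta)$, and $\sim_\zeta$ refines the restriction of $\sim_\lambda$;
* (b) for every unprocessed child $y$, at most $o_v^{K(t_y)^e}$ classes of $\sim_\zeta$ meet $[a_y,b_y)$.

This holds for $e=0$. Let $x$ be the next child, so that $t=b_x$.

If $x\notin W$, keep just one extension of length $b_x$ of each $\zeta\in T{\restriction}t_x$. Give $\zeta$ the colour and the restricted relation of that extension.

Suppose $x\in W$. For each $\eta\in T{\restriction}a_x$, colour a pair $(\sigma,\xi)$ of $B[x,\eta]$ by three data:

* the colour $\kappa(\xi)$;
* the restriction of $\sim_\xi$ to $[0,t_x)$;
* the position of the class of $|\sigma|$ in a fixed list of the $\sim_\xi$-classes meeting $[a_x,b_x)$.

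Since $e\le w_v\le o_v\le t_x$, the number of colours is at most
$$t_x\cdot2^{t_x^2}\cdot t_x^{K(t_x)^{t_x}}\le a_x.$$
Apply Lemma 4, and replace $B[x,\eta]$ by the resulting $(\rho-1,n)$-good block. The third datum and (a) give conclusion 2 for $x$. Every exit of the new block extends a mark, so the first two data are the same for all its exits. Call them $\kappa(\eta)$ and $\sim_\eta$.

Now fix $\zeta\in T{\restriction}t_x$. On the fan at $(x,\zeta)$ consider the test
$$D_0(h)=\kappa(\zeta*h),\qquad D_j(h)=\text{the restriction of }\sim_{\zeta*h}\text{ to }[0,\theta_j(x))\quad(j\ge1).$$
The fan is $(n+1)$-robust, so we can shrink it to an $n$-robust $V'$ as in the definition of robustness. Let $\kappa(\zeta)$ be the value of $D_0$ on $V'$. Let $\sim_\zeta$ be the common refinement of the relations $\sim_{\zeta*h}$ for $h\in V'$. Then (a) holds.

For (b), let $y<x$ and $j=\Delta(y,x)$. By (1), these relations have at most $K(\theta_{j-1}(x))\le K(t_y)$ distinct restrictions to $[a_y,b_y)$. Each restriction has at most $o_v^{K(t_y)^e}$ classes. Their common refinement therefore has at most $o_v^{K(t_y)^{e+1}}$ classes.

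At the end $t=o_v$. No field meets $[a_v,o_v)$, so $T{\restriction}o_v$ has one element. Now (a) gives conclusion 1. ∎

*Proof of Lemma 4 at height $\nu\ge1$.* Suppose $B$ is thin, with support $\{x\}$. Fix $\eta\in T{\restriction}a_x$ and an extension $\lambda(\xi)\in T$ of each exit $\xi$ of $B[x,\eta]$. Apply the induction hypothesis to $(\sigma,\xi)\mapsto c(\sigma,\lambda(\xi))$, and lift using the same extensions.

Suppose $B$ is wide, with support $W$. For each exit $\lambda$, partition the times $t$ according to $c(\lambda{\restriction}t,\lambda)$, giving unmarked times the first colour. Apply Lemma 5 to these partitions, with constant $\kappa$.

Afterwards, for each exit $\lambda$ and each $x\in W$, the colour $c(\sigma,\lambda)$ takes a single value $\kappa(\lambda)(x)$ on the marks $\sigma\preceq\lambda$ in $x$. There are at most $a_v^{w_v}\le o_v$ functions $\kappa(\lambda)$. A second application of Lemma 5, with trivial relations, makes them all equal and leaves a $(\rho,n)$-good block.

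The set $W$ is $(a_v,n+1)$-dense, so the common function is constant on an $(a_v,n)$-dense $W'\subseteq W$. Delete the marks that are not in members of $W'$. ∎

**Lemma 6.** *Let $v$ have height $\nu$, and let $B$ be $(\rho_0+\rho_1,\,n+3\cdot2^\nu)$-good at $v$. Let $f$ be a $2$-colouring of the pairs $\sigma\prec\tau$ of marks. For some $i<2$ there is a $(\rho_i,n)$-good $B'\le B$ in which all such pairs have colour $i$.*

*Proof.* We use induction on $\nu$. If some $\rho_i$ is $0$, take a sub-block with one mark. This covers $\nu=0$. If $B$ is thin, apply the induction hypothesis to one $B[x,\eta]$ and lift.

So let $B$ be wide with support $W$, and let $\rho_0,\rho_1\ge1$. We shrink $B$ three times. Each time the support is kept and the second parameter falls by $2^{\nu-1}$.

First, for each $x\in W$ and $\eta\in T{\restriction}a_x$, colour a mark $\tau$ of $B[x,\eta]$ by the vector
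$$(f(\sigma,\tau):\sigma\prec\eta\text{ a mark}).$$
There are at most $2^{t_x}\le a_x$ colours. Apply Lemma 4 and replace. Now, along a fixed exit, $f(\sigma,\tau)$ does not depend on the choice of the mark $\tau$ in $x$, provided $\sigma$ is in an earlier child.

Second, given an exit $\lambda$, assign to each time $t$ a vector in $\{0,1\}^W$. If $t<t_x$ and $\lambda{\restriction}t$ is a mark, its $x$-entry is $f(\lambda{\restriction}t,\tau)$ for the marks $\tau\preceq\lambda$ in $x$. All other entries are $0$. Let $\sim_\lambda$ be equality of vectors, and apply Lemma 5. Now, along each exit $\lambda$ and for all $y<x$ in $W$, the colouring $f$ takes a single value $\kappa(\lambda)(y,x)$ between marks in $y$ and marks in $x$.

Third, there are at most $2^{w_v^2}\le o_v$ functions $\kappa(\lambda)$. Use Lemma 5 to make them all equal.

The common function is constant on the pairs of an $(a_v,n)$-dense $W'\subseteq W$. By symmetry, assume that its value is $0$. Delete the marks that are not in members of $W'$.

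Apply the induction hypothesis, with $(\rho_0-1,\rho_1)$, to every $B[x,\eta]$ with $x\in W'$. If some application gives colour $1$, lift the resulting block. Otherwise replace every $B[x,\eta]$ by its $(\rho_0-1,n)$-good sub-block of colour $0$. The result is a wide $(\rho_0,n)$-good block of colour $0$. ∎

## 5. The model

Let $\mathbb N^*$ be a countable proper elementary extension of $\mathbb N$. The preceding lemmas are true arithmetical statements, uniformly in their parameters, so they hold in $\mathbb N^*$. From now on finite objects are coded in $\mathbb N^*$, and *definable* means definable there with parameters.

Fix a nonstandard $N$ and put $d=N2^N$. Build the tree of nodes from a root of height $N$ whose interval starts at $2^{N2^m}$.

Let $B_0$ be the block at the root in which every history of full length is an exit, and every prefix of length $a_u$, for $u$ a leaf, is a mark. By Lemmas 2 and 3 and induction on height, $B_0$ is $(N,d)$-good.

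A *condition* is a block that is $(\rho,n)$-good for some $\rho,n$ such that $\rho$ and $\lfloor n/2^N\rfloor$ are nonstandard. A condition $B'$ *extends* $B$ if $B'\le B[u,\eta]$ for some $u,\eta$. Descending through thin blocks shows that every condition has a wide extension.

Call a definable relation $\Phi(\bar z,\sigma)$ *monotone* if it is preserved when the string $\sigma$ is extended. We describe four ways to extend a wide condition $B=(T,M)$ at $v$ with support $W$.

**(A) Advancing.** Pass to any $B[x,\eta]$, where $x\in W$ is not the least member of $W$. The new stem $\eta$ extends a mark of $B$, and $a_x\ge2^{a_v}$.

**(B) Bounding a monotone $\Phi(z,\sigma)$.** Pass to a block $B[x,\eta]$, with $x\in W$, such that $\Phi(z,\xi)$ implies $\Phi(z,\eta)$ for all its exits $\xi$ and all $z<a_v$.

Such a block exists. Otherwise we could choose a history along which the set $\{z<a_v:\Phi(z,\cdot)\}$ grows within each member of $W$. This is impossible because $|W|>a_v$.

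**(C) Homogenizing a monotone $\Phi(p,q,i,\sigma)$.** Let $e(\sigma)$ be the largest $e\le|\sigma|$ such that for all $p<q\le e$ some $i<2$ satisfies $\Phi(p,q,i,\sigma)$. For marks $\sigma\prec\tau$ with $e(\sigma)<e(\tau)$, colour the pair by the least $i$ with $\Phi(e(\sigma),e(\tau),i,\tau)$. Give the other pairs colour $0$. Apply Lemma 6 with $\rho_0=\lfloor\rho/2\rfloor$ and $\rho_1=\lceil\rho/2\rceil$.

**(D) Choosing a label, for a monotone $\Phi(z,p,\sigma)$ and a definable $\Psi$.** Let $g_\sigma(z)$ be the least $p\le|\sigma|$ with $\Phi(z,p,\sigma)$, if there is one.

Since $W$ is $(a_v,0)$-dense, there are $y_1<\dots<y_{d+1}<x$ in $W$ such that the numbers $j_k=\Delta(y_k,x)$ are strictly increasing. Put $J=\{j_1,\dots,j_d\}$.

*Case 1:* for some $k$ and $\eta$, the value $g_\xi(a_{y_k})$ is undefined for every exit $\xi$ of $B[y_k,\eta]$. Pass to that block.

*Case 2:* otherwise. By choosing suitable exits in $y_1,\dots,y_{d+1}$ successively, find $\zeta\in T{\restriction}t_x$ such that $g_{\zeta\restriction b_{y_k}}(a_{y_k})$ is defined for every $k$. Choose $h$ in the fan at $(x,\zeta)$, satisfying $\Psi(x,J,g_\zeta(a_{y_{d+1}}),h)$ if possible. Pass to $B[x,\zeta*h]$.

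Each operation leaves $\rho$ at least $\lfloor\rho/2\rfloor$ and lowers $n$ by at most $3\cdot2^N$, so it produces a condition. There are only countably many definable relations. We can therefore choose, externally, an $\omega$-sequence of successive extensions of $B_0$ in which every operation is performed infinitely often for every choice of $\Phi$ and $\Psi$.

Let $Z$ be the union of the stems, and let $I$ be its domain. By (A), $I$ is a cut closed under exponentiation. In particular, bounded statements about finite objects coded in $I$ mean the same in $I$ and in $\mathbb N^*$.

For every condition in the sequence and every $t\in I$, the string $Z{\restriction}t$ is a proper prefix of an exit of that condition. Marks of later conditions are marks of earlier ones. So, by (A), every condition in the sequence has marks $Z{\restriction}t$ for cofinally many $t\in I$.

A relation $A$ on $I$ is *enumerable* if there is a monotone $\Phi$ such that, for $\bar z$ in $I$,
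$$\bar z\in A\iff\Phi(\bar z,Z{\restriction}t)\text{ for some }t\in I.$$
Let $\mathcal S$ consist of the subsets of $I$ that are enumerable and have enumerable complement.

**Lemma 7.** $(I,\mathcal S)\models\mathsf{RCA}_0+\mathsf{RT}^2_2$.

*Proof.* Operation (B) gives the following property.

(†) If $\Phi$ enumerates $A$ and $a\in I$, then $A\cap[0,a)=\{z<a:\Phi(z,Z{\restriction}t)\}$ for some $t\in I$.

The enumerable relations include the restrictions to $I$ of all definable relations. They are closed under conjunction, disjunction and substitution of terms. They are closed under existential quantification, by using $\exists p\le|\sigma|$. By (†), applied to codes of tuples, they are closed under bounded universal quantification.

So every $\Sigma^0_1$ formula with parameters in $(I,\mathcal S)$ defines an enumerable relation. This gives $\Delta^0_1$-comprehension. By (†), bounded parts of enumerable sets are definable in $\mathbb N^*$, which gives $\Sigma^0_1$-induction.

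Let $f:[I]^2\to2$ belong to $\mathcal S$, and let $\Phi$ enumerate its graph. Let $M$ be the set of marks produced by an application of (C) to $\Phi$. The set
$$H=\{e(Z{\restriction}t):t\in I,\ Z{\restriction}t\in M\}$$
is enumerable and $f$-homogeneous.

The function $t\mapsto e(Z{\restriction}t)$ is nondecreasing, and it is unbounded in $I$ by (†). Since marks occur cofinally along $Z$, the set $H$ is unbounded. Finally, $z\notin H$ if and only if there is $t\in I$ such that $e(Z{\restriction}t)>z$ and no $\sigma\in M$ below $Z{\restriction}t$ has $e(\sigma)=z$. So $H\in\mathcal S$. ∎

For a node $x$ other than the root, with $a_x\in I$, let $h^x$ be the label that $Z$ writes at $x$.

**Lemma 8.** *Let $g:I\to I$ belong to $\mathcal S$, and let $\Psi$ be definable. There are a non-root node $x$ with $a_x\in I<b_x$, a set $J\in\mathcal J$, a $0$-robust set $V$ of labels for the scale $\theta$ of $x$, and numbers $z$ and $z_j$ $(j\in J)$ in $I$, such that:*

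1. *$\theta_{j-1}+R(\theta_{j-1})<z_j\le\theta_j$ and $g(z_j)\le\theta_j$ for all $j\in J$;*
2. *$z\ge F(\theta_{\max J})$;*
3. *if some $h\in V$ satisfies $\Psi(x,J,g(z),h)$, then $h^x$ does.*

*Proof.* Let $\Phi$ enumerate the graph of $g$, and consider an application of (D) to $\Phi$ and $\Psi$. Case 1 would put $a_{y_k}$ in $I$ and leave $g(a_{y_k})$ undefined. So Case 2 occurs. Then $\zeta\prec Z$, and the values found there are the true values of $g$.

Let $V$ be the fan at $(x,\zeta)$. Put $z_{j_k}=a_{y_k}$ for $k\le d$, and $z=a_{y_{d+1}}$. Conclusions 1 and 2 follow from (1), since $a_{y_k}=F(t_{y_k})$ and $g(a_{y_k})\le b_{y_k}$. Conclusion 3 holds by the choice of the label. ∎

## 6. The three principles fail

### Trees and rationals

We colour the binary strings of the model by bit vectors indexed by the pairs $(\nu,J)$ with $\nu<N$ and $J\in\mathcal J$. If $|\tau|\in[a_x,b_x)$ for a node $x$ of height $\nu$, which is then unique, put
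$$c(\tau)(\nu,J)=h^x_J\big(\tau{\restriction}\theta_{\max J}(x)\big).$$
Otherwise put $c(\tau)(\nu,J)=0$. There are at most $2^{N2^m}\in I$ colours. The value $c(\tau)$ is a definable function of $\tau$ and $Z{\restriction}|\tau|$, so $c\in\mathcal S$.

**Lemma 9.** *In $(I,\mathcal S)$ there are no colour $i$ and nonempty $\Sigma^0_1$ set $Y$ of strings such that every member of $Y$ has two incomparable extensions in $Y$ and infinitely many extensions of colour $i$.*

*Proof.* Suppose there are. In the model, define by recursion $\pi:2^{<I}\to Y$ such that $\pi(\sigma0)$ and $\pi(\sigma1)$ are incomparable extensions of $\pi(\sigma)$.

Let $S$ be the downward closure of the range of $\pi$. It belongs to $\mathcal S$, because $\tau\in S$ if and only if $\tau\preceq\pi(\sigma)$ for some $\sigma$ of length $|\tau|$. The tree $S$ has no dead ends, and each of its nodes has infinitely many extensions of colour $i$.

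For each $z$, let $\ell(z)$ be the least $\ell\ge z$ such that every node of $S$ of length at most $z$ has at least $z$ extensions in $S$ of length $\ell$. This exists, since $\ell=\max\{|\pi(\sigma)|:|\sigma|=2z\}$ works. Let $g(z)\ge\ell(z)$ be the code of the pair consisting of $\ell(z)$ and $S\cap2^{\le\ell(z)}$. Then $g\in\mathcal S$.

Let $\Psi(x,J,p,h)$ say that the tree coded in $p$ has a node $\tau$ of length $\theta_{\max J}(x)$ with $h_J(\tau)\ne i(\nu,J)$, where $\nu$ is the height of $x$. Apply Lemma 8.

By conclusion 1, for $j\in J$ each node of $S$ of length $\theta_{j-1}$ has at least $z_j>R(\theta_{j-1})$ extensions in $S$ of length $\ell(z_j)\le\theta_j$. It therefore has at least that many of length $\theta_j$. By conclusion 2, the tree coded in $g(z)$ agrees with $S$ up to length $\theta_{\max J}$. So it is $J$-rich.

Since $V$ is $0$-robust, some $h\in V$ satisfies $\Psi(x,J,g(z),h)$. By conclusion 3, some $\tau\in S$ of length $\theta_{\max J}$ has $h^x_J(\tau)\ne i(\nu,J)$.

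As $I<b_x$, every extension of $\tau$ in the model of length at least $a_x$ has $(\nu,J)$-coordinate $h^x_J(\tau)$. So $\tau$ has only finitely many extensions of colour $i$, a contradiction. ∎

A monochromatic copy of the full binary tree would be such a set $Y$. Hence **$\mathsf{TT}^1$ fails**.

For the rationals, identify $\mathbb Q$ with the binary strings, ordered so that extensions of $\sigma0$ precede $\sigma$ and extensions of $\sigma1$ follow it. The set of extensions of any string is then convex.

Suppose $H\in\mathcal S$ is infinite, densely ordered and monochromatic. Let $Y$ be the nonempty $\Sigma^0_1$ set of strings with at least two extensions in $H$. By convexity and density, each $\sigma\in Y$ has infinitely many extensions in $H$.

Take four of them, $q_1<q_2<q_3<q_4$, and take $\ell$ larger than their lengths. By the finite pigeonhole principle, each of the infinite sets $H\cap(q_1,q_2)$ and $H\cap(q_3,q_4)$ has two members with a common prefix of length $\ell$. These two prefixes extend $\sigma$ and belong to $Y$. They are distinct, since otherwise $q_2$ would extend them by convexity.

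This contradicts Lemma 9. Hence **$(\eta)^1_{<\infty}$ fails**.

### Separation in linear orders

For $\nu<N$, $J\in\mathcal J$ and $t\in I$, let $\chi_{\nu,J}(t)$ be the concatenation, in order of time, of the tables of $h^y_J$ for the nodes $y$ of height $\nu$ with $a_y\le t$. This family belongs to $\mathcal S$. For fixed $(\nu,J)$, the strings increase with $t$ in the prefix order.

Assume $\mathsf{LS}^*$. We first find in $\mathcal S$ a family of infinite binary sequences $X_{\nu,J}$, each extending all the strings $\chi_{\nu,J}(t)$.

For a string $\sigma$, let $[l(\sigma),r(\sigma)]$ be its interval in the construction of the middle-thirds Cantor set, and let $\mu(\sigma)$ be the midpoint. In the lexicographic order $\mathbb Q\times I$ put
$$P_{\nu,J}=\{(l(\chi_{\nu,J}(t)),t):t\in I\},\qquad Q_{\nu,J}=\{(r(\chi_{\nu,J}(t)),t):t\in I\}.$$
The intervals are nested, so $P_{\nu,J}<Q_{\nu,J}$. Let $(C_{\nu,J})$ be a sequence of separating initial segments, and define recursively
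$$X_{\nu,J}(k)=1\iff(\mu(X_{\nu,J}{\restriction}k),0)\in C_{\nu,J}.$$
If $\sigma1\preceq\chi$ then $\mu(\sigma)<l(\chi)$, and if $\sigma0\preceq\chi$ then $r(\chi)<\mu(\sigma)$. So, by induction on bits, $X_{\nu,J}$ extends every $\chi_{\nu,J}(t)$.

Let $g(z)$ code the family $(X_{\nu,J}{\restriction}z)_{\nu,J}$. For a node $x$ of height $\nu$, the positions of its table in $X_{\nu,J}$ depend only on the tree of nodes. Let $\Psi(x,J,p,h)$ say that $h_J$ differs from the table that $p$ displays at those positions. Apply Lemma 8, and write $\theta=\theta_{\max J}(x)$.

Let $v$ be the parent of $x$. There are at most $a_v+w_v\le2\theta$ nodes of height $\nu$ up to and including $x$. Each has a $J$-table of length at most $2^\theta$. So the table of $x$ ends by position $2\theta\,2^\theta\le F(\theta)\le z$, and $g(z)$ displays exactly $h^x_J$ there.

By conclusion 1 of Lemma 8, $\theta_j-\theta_{j-1}>R(\theta_{j-1})$ for $j\in J$. So the full binary tree of height $\theta$ is $J$-rich, and $V$ contains two labels with different $J$-components. One of them satisfies $\Psi(x,J,g(z),\cdot)$. By conclusion 3, so does $h^x$, a contradiction.

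Hence **$\mathsf{LS}^*$ fails**. Together with Lemma 7, this proves the Main Theorem. ∎
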